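\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{On existence and nonexistence for a Poisson kernel equation with antipodal symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the conformally invariant integral equation of Hang-Wang-Yan on the unit ball of $\R^n$, with an antipodally symmetric prescribed function $K$. We prove existence when an explicit mass of $K$ is positive. In every dimension $n\ge3$ we construct a smooth $K$, constant near a minimum point, for which there is no solution. This answers a question of Du-Jin-Yang in the negative. We also show that their pinching constant $2^{1/n}$ is never optimal, and that for axially symmetric $K$ the optimal constant is $(e+o(1))^{1/n}$ as $n\to\infty$.
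\end{abstract}

\section{Introduction}

The sharp Sobolev inequality on the sphere leads to the Nirenberg problem. In the same way, the sharp inequality for harmonic extensions leads to a prescribing function problem for a nonlocal equation. In this paper we ask how far antipodal symmetry goes towards making that problem solvable.

Let $B_1$ be the unit ball in $\R^n$, $n\ge3$. We normalize the measures $\mathrm{d}x$ on $B_1$ and $\mathrm{d}\sigma$ on $\pa B_1$ to have total mass one. With $P(\xi,x)=(1-|x|^2)|x-\xi|^{-n}$, the Poisson integral and its adjoint are
\[
\cP v(x)=\int_{\pa B_1}P(\xi,x)v(\xi)\ud\sigma,\qquad \cP^*F(\xi)=\int_{B_1}P(\xi,x)F(x)\ud x .
\]
The inequality of Hang-Wang-Yan \cite{HWY} then reads
\be\label{eq:HWY}
\|\cP v\|_{L^{\frac{2n}{n-2}}(B_1)}\le\|v\|_{L^{\frac{2(n-1)}{n-2}}(\pa B_1)};
\ee
see Frank-Peteranderl-Read \cite{FPR} for its stability. Given a positive function $K\in C(\pa B_1)$, we look for continuous solutions of
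\be\label{eq:problem}
Kv^{\frac n{n-2}}=\cP^*\big[(\cP v)^{\frac{n+2}{n-2}}\big],\quad v>0\quad\mbox{on }\pa B_1 .
\ee
Multiplying $K$ by a positive constant does not affect solvability. For $K=1$ the solutions were classified in \cite{HWY}: they are the bubbles
\be\label{eq:bubble}
v_a(\xi)=\Big(\frac{1-|a|^2}{|\xi-a|^2}\Big)^{\frac{n-2}2},\quad a\in B_1 .
\ee
For general $K$ there is an obstruction of Kazdan-Warner type \cite{HWY2}.

We call $K$ \emph{even} if $K(\xi)=K(-\xi)$. For even $K\in C^1$, Xiong \cite{X} solved \eqref{eq:problem} under the global flatness condition
\be\label{eq:flat}
K(\xi)-K(\xi_1)\le\delta K(\xi_1)|\xi-\xi_1|^\ell\quad\mbox{for all }\xi\in\pa B_1,
\ee
where $\xi_1$ is a minimum point, $\ell>n-1$, and $\delta=\delta(n,\ell)$ is small. Du-Jin-Yang \cite{DJY}, who treat a family of Poisson-type kernels, weakened \eqref{eq:flat} to the pinching condition
\be\label{eq:pinch}
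\max K/\min K<2^{1/n}.
\ee
Both conditions keep $K$ close to a constant. For the Nirenberg problem with even data, Moser \cite{M} needs no such assumption on $\mathbb S^2$, and Escobar-Schoen \cite{ES} need only local flatness at an extremal point in higher dimensions. Du-Jin-Yang left open whether local flatness suffices for \eqref{eq:problem}, and named the lack of a positive mass as the difficulty.

Our first result identifies the mass. Put $R=(\min K/K)^{\frac{n-2}n}$. For a minimum point $\xi_1$ of $K$, let $G_\pm(\xi)=|\xi\mp\xi_1|^{-n}$ and
\be\label{eq:mass}
m(\xi_1)=\int_{\pa B_1}\Big[R\,(G_++G_-)^{\frac{2(n-1)}n}-G_+^{\frac{2(n-1)}n}-G_-^{\frac{2(n-1)}n}\Big]\ud\sigma\in[-\infty,\infty).
\ee

\begin{thm}\label{thm:A}
Let $n\ge3$ and let $K\in C(\pa B_1)$ be positive and even. Then \eqref{eq:problem} has an even solution if either
\begin{itemize}
\item[(i)] $m(\xi_1)>0$ at some minimum point $\xi_1$ of $K$, or
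\item[(ii)] $\int_{\pa B_1}R\ud\sigma\ge2^{-(n-2)/n^2}$.
\end{itemize}
\end{thm}

The integrand in \eqref{eq:mass} is positive when $R=1$, so \eqref{eq:flat} with small $\delta$ implies (i). Clearly \eqref{eq:pinch} implies (ii). Neither (i) nor (ii) bounds $\max K/\min K$. The mass depends on $K$ on the whole sphere, and the next theorem shows that a global hypothesis cannot be avoided.

\begin{thm}\label{thm:B}
For every $n\ge3$ there is a positive even function $K\in C^\infty(\pa B_1)$, equal to its minimum in a neighborhood of the poles $\pm e_n$, such that \eqref{eq:problem} has no solution, symmetric or not.
\end{thm}

Thus the analogues of the theorems of Moser and Escobar-Schoen fail in every dimension. We note that the factor $K(\xi_1)$ on the right of \eqref{eq:flat} is not displayed in \cite[Theorem 1.1]{X}, although the proof there uses it. It cannot be dropped, since a small multiple of the function in Theorem \ref{thm:B} satisfies the condition without this factor.

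It is now natural to ask for the best constant in \eqref{eq:pinch}. Let $\Lambda_n$ be the infimum of $\max K/\min K$ over all positive even $K\in C(\pa B_1)$ for which \eqref{eq:problem} has no solution. Let $\Lambda_n^{ax}$ be the same infimum over those $K$ which depend only on $|\xi_n|$.

\begin{thm}\label{thm:C}
For every $n\ge3$ we have $2^{1/n}<\Lambda_n\le\Lambda_n^{ax}<\infty$. Moreover,
\[
\lim_{n\to\infty}(\Lambda_n^{ax})^n=e .
\]
\end{thm}

In particular $\Lambda_n-1$ has exact order $1/n$, and the base $2$ in \eqref{eq:pinch} cannot be replaced by any number larger than $e$. We do not know whether $\Lambda_n^n\to e$ as well.

The proof of Theorem \ref{thm:A} uses the compactness threshold of \cite{X}, where it was also found that two bubbles interact at order $n-1$. We superpose the bubbles in the dual problem instead of gluing them, and this gives the coefficient \eqref{eq:mass}.

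For nonexistence we follow the plan used for the scalar curvature equation by Bianchi \cite{B} and Bianchi-Egnell \cite{BE}: prove that all solutions are axially symmetric, and then exclude the symmetric ones. The first part uses moving spheres in the integral form of Chen-Li-Ou \cite{CLO} and Li \cite{L}. In the second part there is no ODE, and we use instead a localized Kazdan-Warner identity with a nonlocal flux term.

An ODE does appear as $n\to\infty$, namely $-\phi''+V\phi=\phi\log\phi$. This parallels the passage from the Sobolev to the logarithmic Sobolev inequality; see Beckner \cite{Be}. The number $e$ comes from the critical oscillation $1/2$ of $V$, which we detect with a trigonometric multiplier in the spirit of Brezis-Nirenberg \cite{BN}. For axially symmetric solutions of the Nirenberg problem, see Dalbono-Franca-Sfecci \cite{DFS}, where explicit pinching conditions are given, and Li-Nguyen-Wang \cite{LNW}.

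\section{A maximization problem}

Throughout the paper
\[
p=\frac{2(n-1)}{n-2},\quad q=\frac{2n}{n-2},\quad\al=\frac{n-2}n,\quad\ga=\frac{n+2}{n-2},
\]
and $p',q'$ are the conjugate exponents. Thus $p'=1+\al$, $q=1+\ga$ and $\al\ga=1+\frac2n$. We normalize $\min K=1$, so that $R=K^{-\al}\le1$, and write \eqref{eq:problem} as
\be\label{eq:system}
v=Rf^\al,\qquad f=\cN(v):=\cP^*[(\cP v)^\ga].
\ee
By \cite[Propositions 2.1 and 2.2]{HWY2}, the operators
\be\label{eq:maps}
\cP:L^r\to L^{\frac{nr}{n-1}}\quad(1<r\le\infty),\qquad\cP^*:L^r\to L^{\frac{(n-1)r}{n-r}}\quad(1\le r<n)
\ee
are bounded. For $r>n$ the operator $\cP^*:L^r\to C(\pa B_1)$ is compact, because $\xi\mapsto P(\xi,\cdot)\in L^{r'}$ is continuous. We need a uniform version of the regularity result of \cite[Section 5]{HWY}, and obtain it by the same method.

\begin{lem}\label{lem:reg}
Let $0<R\le1$ be continuous. Suppose that $v=R\,\cN(v)^\al$ and $0\le v\le\bar v\in L^p(\pa B_1)$. Then $v$ is continuous, $\|v\|_\infty\le C(n,\bar v)$, and either $v>0$ or $v\equiv0$.
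\end{lem}

\begin{proof}
Let $W=(\cP\bar v)^{\frac2{n-2}}\mathbf 1_{\{\cP\bar v>M\}}$ and $\mathcal Lh=\cP[(\cP^*(Wh^{1/\al}))^\al]$ for $h\ge0$. This operator is monotone and homogeneous of degree one, and it is subadditive by Minkowski's inequality. By \eqref{eq:maps} and H\"older's inequality, $\|\mathcal Lh\|_r\le C(n,r)\|W\|_n^\al\|h\|_r$ for $q\le r<\infty$. Fix $M$ so large that $C(n,r)\|W\|_n^\al\le\frac12$ for $r=q$ and $r=2n\ga$.

The function $U=\cP v$ satisfies $U^\ga\le WU^{1/\al}+M^\ga$, and hence $U\le\mathcal LU+M^{\al\ga}$. Iterating, $U\le\mathcal L^jU+M^{\al\ga}\sum_{i<j}\mathcal L^i1$, where $\mathcal L^jU\to0$ in $L^q$. Thus $\|U\|_{2n\ga}\le2M^{\al\ga}$. So $U^\ga$ is bounded in $L^{2n}$, and the lemma follows.
\end{proof}

Define
\[
\lambda=\sup\Big\{\|\cP v\|_q:\ v\mbox{ even},\ \int K|v|^p\ud\sigma=1\Big\}.
\]
By duality,
\be\label{eq:dual}
\lambda=\sup\Big\{\Big(\int R\,(\cP^*F)^{p'}\ud\sigma\Big)^{1/p'}:\ F\ge0\mbox{ even},\ \|F\|_{q'}=1\Big\}.
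\ee
For $F$ as in \eqref{eq:dual}, let $v[F]$ be the positive multiple of $R(\cP^*F)^\al$ with $\int Kv[F]^p=1$. Then
\be\label{eq:vF}
\|\cP v[F]\|_q\ge\int v[F]\,\cP^*F=\Big(\int R\,(\cP^*F)^{p'}\Big)^{1/p'}.
\ee

For $K\in C^1$ the next statement is \cite[Proposition 3.1]{X}. To cover continuous $K$, we give a proof by concentration compactness \cite{Lions,HWY2}.

\begin{prop}\label{prop:max}
If $\lambda>\lambda_*:=2^{1/q-1/p}$, then $\lambda$ is attained.
\end{prop}

\begin{proof}
Let $F_i$ be a maximizing sequence in \eqref{eq:dual}. The functions $\cP^*F_i$ are precompact in $L^1$, since $P$ is smooth for $|x|\le r<1$ and $\|\cP^*(F_i\mathbf 1_{\{|x|>r\}})\|_1\le(1-r^n)^{1/q}$. Along a subsequence, the maximizing sequence $v_i=v[F_i]$ therefore converges to some $v$ almost everywhere and weakly in $L^p$. Put $w_i=v_i-v$. We may assume that $|w_i|^p\mathrm{d}\sigma$ and $|\cP w_i|^q\mathrm{d}x$ converge weakly to measures $\nu_1$ and $\nu_2$. Both are even and carried by $\pa B_1$.

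For $\chi\in C(\bar B_1)$ we have $\chi\cP w_i-\cP(\chi w_i)\to0$ in $L^q$. Indeed, the part of the kernel with $|x-\xi|\le\eta$ has small operator norm when $\eta$ is small. The remaining kernel is bounded, so its contribution tends to zero boundedly and pointwise. Hence \eqref{eq:HWY} gives $\|\chi\|_{L^q(\nu_2)}\le\|\chi\|_{L^p(\nu_1)}$, which extends to bounded Borel $\chi$. Take for $\chi$ the indicator of a hemisphere whose boundary is null for both measures. By evenness, the total masses satisfy $|\nu_2|^{1/q}\le\lambda_*|\nu_1|^{1/p}$.

Let $a=\int Kv^p\in[0,1]$. The Brezis-Lieb lemma \cite{BL} gives $|\nu_1|\le1-a$ and
\[
\lambda^q=\|\cP v\|_q^q+|\nu_2|\le\lambda^qa^{q/p}+\lambda_*^q(1-a)^{q/p}.
\]
As $q>p$ and $\lambda>\lambda_*$, this forces $a=1$, and $v$ is a maximizer.
\end{proof}

\begin{prop}\label{prop:mass}
If $m(\xi_1)>0$, then $\lambda>\lambda_*$.
\end{prop}

\begin{proof}
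Let $\frac12<r<1$, $\va=1-r^2$ and
\[
F_\pm=(\cP v_{\pm r\xi_1})^\ga=\va^{\frac{n+2}2}|rx\mp\xi_1|^{-n-2},\qquad f_\pm=\cP^*F_\pm=\va^{\frac n2}|r\xi\mp\xi_1|^{-n}.
\]
By conformal invariance, $\|F_\pm\|_{q'}=\|f_\pm\|_{p'}=1$. Note that $|rx\mp\xi_1|^2\ge r|x\mp\xi_1|^2$ on $\bar B_1$.

For $1<s<2$, the function $\Theta_s(a,b)=(a+b)^s-a^s-b^s$ is increasing in each of $a,b\ge0$, and $0\le\Theta_s\le s\min(a^{s-1}b,ab^{s-1})$. Hence $\va^{-n}\Theta_{q'}(F_+,F_-)$ and $\va^{1-n}\Theta_{p'}(f_+,f_-)$ are both bounded by $C\operatorname{dist}(\cdot,\{\pm\xi_1\})^{2-n}$, which is integrable on $B_1$ and on $\pa B_1$. Also $(1-R)(G_++G_-)^{p'}$ is integrable, since $m(\xi_1)>-\infty$. By dominated convergence, as $\va\to0$,
\begin{align*}
\int(F_++F_-)^{q'}&=2+O(\va^n),\\
\int R(f_++f_-)^{p'}&=2+\int\Theta_{p'}(f_+,f_-)-\int(1-R)(f_++f_-)^{p'}\\
&=2+(m(\xi_1)+o(1))\va^{n-1}.
\end{align*}
Since $\lambda_*=2^{1/p'-1/q'}$, the conclusion follows from \eqref{eq:dual}.
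\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In case (i), $\lambda$ is attained by Propositions \ref{prop:max} and \ref{prop:mass}. In case (ii) we have $\int R\ge\lambda_*^{p'}$, so \eqref{eq:vF} with $F=1$ gives $\|\cP v[1]\|_q\ge\lambda_*$. Then either $v[1]$ is a maximizer or Proposition \ref{prop:max} applies.

Let $v\ge0$ be a maximizer. The function $\cN(v)-\lambda^qKv^{p-1}$ is even and orthogonal to all even functions, so it vanishes. By Lemma \ref{lem:reg}, a multiple of $v$ solves \eqref{eq:problem}.
\end{proof}

\section{A reduction to the cylinder}

\begin{lem}\label{lem:sym}
Let $R$ be a positive, continuous, nonconstant function of $\xi_n$, nonincreasing on $[-1,0]$ and nondecreasing on $[0,1]$. If $(v,f)$ is a positive continuous solution of \eqref{eq:system}, then $f$ depends only on $\xi_n$. Moreover, $|\xi_n|^{n/2}f$ is nondecreasing in $|\xi_n|$ on each hemisphere $\{\pm\xi_n>0\}$.
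\end{lem}

\begin{proof}
Fix a unit vector $\omega\perp e_n$. For $0<s<1$, let $x\mapsto x^*$ be the inversion in the sphere with center $\omega/s$ and radius $\rho=(s^{-2}-1)^{1/2}$. It preserves $B_1$. Put
\[
J(x)=\frac{\rho}{|x-\omega/s|},\quad\Omega=B_1\cap\{J>1\},\quad\Sigma=\pa B_1\cap\{J>1\}=\{\xi\cdot\omega>s\}.
\]
Since $\xi_n^*=J^2\xi_n$, we have $R(\xi^*)\ge R(\xi)$ on $\Sigma$.

This inequality is strict somewhere. Indeed, suppose for instance that $R$ is nonconstant on $[0,1]$, and let $a>0$ be the first point at which it equals $R(1)$. Choose $\xi^*$ with $\xi^*_n=a$ and $\xi^*\cdot\omega\le0$. Then $\xi\in\Sigma$ and $0<\xi_n<a$.

Let $U=\cP v$, $v^*=J^{n-2}v(\xi^*)$, $U^*=J^{n-2}U(x^*)$ and $f^*=J^nf(\xi^*)$. Then $v^*=R(\xi^*)(f^*)^\al$. A change of variables gives, for $x\in\Omega$ and $\xi\in\Sigma$,
\be\label{eq:diff}
(U^*-U)(x)=\int_\Sigma\tilde P\,(v^*-v)\ud\sigma,\qquad(f^*-f)(\xi)=\int_\Omega\tilde P\,\big((U^*)^\ga-U^\ga\big)\ud x,
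\ee
where $\tilde P=P(\xi,x)-J(\xi)^nP(\xi^*,x)=P(\xi,x)-J(x)^{n-2}P(\xi,x^*)$. As $|x-\xi^*|>J(\xi)|x-\xi|$, we have $0<\tilde P\le P$.

Let $w_s=(f-f^*)_+\mathbf 1_\Sigma$. On $\Sigma$ we have $f^*\ge\min f$, so $v-v^*\le Cw_s$. Then \eqref{eq:diff} gives $w_s\le C\cP^*\cP w_s$, with $C$ independent of $s$. Therefore
\[
\|w_s\|_\infty\le C\|w_s\|_{2n}\le C\sigma(\{w_s>0\})^{\frac1{2n}}\|w_s\|_\infty .
\]
So $w_s=0$ whenever $\sigma(\{w_s>0\})$ is small enough, and in particular for $s$ near $1$. The set of $s$ with $w_s=0$ is closed in $(0,1)$. It is also open. Indeed, if $w_{s_0}=0$, then $v^*\ge v$ and $v^*\not\equiv v$ on $\Sigma$. By \eqref{eq:diff}, $f^*>f$ on $\Sigma$, and so $\sigma(\{w_s>0\})\to0$ as $s\to s_0$. Hence $w_s=0$ for all $s\in(0,1)$.

Letting $s\to0$, and then replacing $\omega$ by $-\omega$, we see that $f$ is invariant under the reflection in $\omega^\perp$. As $\omega$ is arbitrary, $f$ depends only on $\xi_n$. Finally, $f^*\ge f$ gives $|\xi_n^*|^{n/2}f(\xi^*)\ge|\xi_n|^{n/2}f(\xi)$. Any two points of an open meridian arc from the equator to a pole are exchanged by one of the inversions. This proves the last assertion.
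\end{proof}

From now on, $R$ and $f$ depend only on $\xi_n=\tanh t$. Put $b=\frac{n-2}2$. Map $B_1$ conformally onto $\R^n_+$, sending the poles to $0$ and $\infty$, and use there the coordinates $x=e^t(\omega\cos\theta,\sin\theta)$ with $\omega\in\mathbb S^{n-2}$ and $0<\theta\le\frac\pi2$. The Poisson integral of $|y|^{-b}u(\log|y|)$ is $|x|^{-b}(k_\theta*u)(t)$, where
\[
k_\theta(s)=c(n)\sin\theta\int_{\mathbb S^{n-2}}(\cosh s-\omega_1\cos\theta)^{-\frac n2}\ud\omega .
\]
This kernel is even and nonincreasing in $|s|$. With $E(s)=e^{-n|s|/2}$ and $C=C(n)$, it satisfies
\be\label{eq:kernel}
k_\theta(0)\le\frac C\theta,\qquad k_\theta\ge\frac{\theta E}C,\qquad k_\theta+|k_\theta'|\le C\theta E\quad\mbox{for }|s|\ge1 .
\ee

For real or imaginary $\zeta$ with $\zeta^2<1$, let $h_\zeta(\theta)=\int e^{b\zeta s}k_\theta(s)\ud s$. The function $|x|^{b\zeta-b}h_\zeta$ is harmonic, so
\be\label{eq:h}
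(h_\zeta'\cos^{2b}\theta)'=b^2(1-\zeta^2)h_\zeta\cos^{2b}\theta,\qquad h_\zeta(0)=1,\quad h_\zeta'(\pi/2)=0 .
\ee
The maximum principle on the hemisphere gives $0<h_\zeta\le1$, and then $h'_\zeta\le0$. Let $\mathrm{d}\mu$ be the multiple of $\cos^{2b}\theta\ud\theta$ for which $\int_0^{\pi/2}h_0^q\ud\mu=1$.

Set $g(t)=c_nf(\xi)(\cosh t)^{-n/2}$. For a suitable $c_n>0$, conformal invariance turns \eqref{eq:system} into
\be\label{eq:cyl}
u=Rg^\al,\quad U(\cdot,\theta)=k_\theta*u,\quad F=U^\ga,\quad g=\cQ F:=\int_0^{\pi/2}k_\theta*F(\cdot,\theta)\ud\mu .
\ee
By a solution of \eqref{eq:cyl} we mean one that comes from a positive continuous $f$. Then $g/E$ lies between two positive constants, $U=O(e^{-b|t|})$, and $\int u^p\ud t$ is a fixed multiple of $\int v^p\ud\sigma$.

For $\tau\in\R$, define
\[
X_\tau(w,G)=\int_0^{\pi/2}\!\!\iint_{(s-\tau)(t-\tau)<0}w(s)\,|k_\theta'(t-s)|\,G(t,\theta)\ud s\ud t\ud\mu .
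\]

\begin{lem}\label{lem:flux}
Suppose that $R\in C^1(\R)$ has bounded derivative, and that $g$ solves \eqref{eq:cyl}. Then for every $\tau$,
\[
\cH(\tau):=\int_\tau^\infty g^{p'}\ud R=-\int_{-\infty}^\tau g^{p'}\ud R=p'X_\tau(u,F)-u(\tau)g(\tau)-\frac{p'}q\int U(\tau,\theta)^q\ud\mu .
\]
\end{lem}

\begin{proof}
We have $\|k_\theta'\|_1\le C/\theta$ and $\|sk_\theta'\|_1=\|k_\theta\|_1\le1$. Thus $\|k_\theta(\cdot+a)-k_\theta\|_1\le C(|a|/\theta)^{1/2}$, and $g\in C^{1/2}(\R)$. Then $u$ and $F(\cdot,\theta)$ are bounded in $C^{\al/2}(\R)$, so that
\[
|k_\theta'*F|\le C\int|k_\theta'||s|^{\al/2}\ud s\le C\theta^{\frac\al2-1}.
\]
Hence $g\in C^1$ with bounded derivative, and $|u'|\le Ce^{|t|}$. In particular $\int|u'|g<\infty$, which justifies the use of Fubini's theorem below.

Integrate $u'(s)k_\theta(t-s)F(t,\theta)$ against $\mathrm{d}s\ud t\ud\mu$. Over $\{s>\tau\}$ we get $\int_\tau^\infty u'g$, and over $\{t>\tau\}$ we get $-\frac1q\int U(\tau,\theta)^q\ud\mu$. The difference is the integral over $\{t<\tau<s\}$ minus the integral over $\{s<\tau<t\}$. Integrating by parts in $s$ in each of these gives
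\[
\int_\tau^\infty u'g+\frac1q\int U(\tau,\theta)^q\ud\mu=X_\tau(u,F)-u(\tau)g(\tau).
\]
Since $u=Rg^{p'-1}$, we also have
\[
\int_\tau^\infty u'g=\Big(\frac1{p'}-1\Big)u(\tau)g(\tau)+\frac1{p'}\int_\tau^\infty g^{p'}\ud R .
\]
This proves the formula for the integral over $(\tau,\infty)$. The other one follows by reflection about $\tau$.
\end{proof}

\section{A counterexample in every dimension}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $L\ge1$. Choose a smooth even function $R(t)$, nondecreasing in $|t|$, such that
\[
R=e^{-nL}\quad\mbox{for }|t|\le L,\qquad R=1\quad\mbox{for }|t|\ge L+1,
\]
and let $K=R^{-1/\al}$. Suppose that \eqref{eq:problem} has a solution. By Lemma \ref{lem:sym} it gives a solution of \eqref{eq:cyl}. We show that this is impossible for large $L$. The constants $C$ below depend only on $n$.

\medskip
\textbf{Step 1.} A Harnack inequality.

System \eqref{eq:cyl} commutes with translations in $t$, and $R(\cdot\pm1)$ still satisfies the hypotheses of Lemma \ref{lem:sym}. Hence $g(\pm t)\sinh^{n/2}(t+1)$ is nondecreasing for $t\ge0$. It follows that $u(\pm t)\le Cu(\pm t')$ for $0\le t\le t'\le t+1$, and so $u\le CW$, where $W=E*u$.

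Like any convolution of a nonnegative function with $E$, the function $W$ satisfies $W(s)\le e^{n|s-t|/2}W(t)$. From \eqref{eq:kernel} and $\|k_\theta\|_1\le1$ we obtain first $\theta W/C\le U\le CW$, and then
\be\label{eq:harnack}
C^{-1}E*W^\ga\le g\le CE*W^\ga,\qquad g(s)\le Ce^{n|s-t|/2}g(t).
\ee
In particular $Cg\ge u^\ga=R^\ga g^{1+2/n}$, which bounds $g$ at $t=\pm(L+1)$. Therefore
\[
A:=\max\{g(L),g(-L)\}\le C .
\]

\textbf{Step 2.} We have $g(0)\le Ce^{-nL/2}A$.

By \eqref{eq:harnack}, $u\le Ce^{-nL/2}A^\al$ on $[-L,L]$, and $u(s)\le CA^\al e^{b(|s|-L)}$ for $|s|\ge L$. Since $b<n/2$, we get
\[
W(t)\le CA^\al e^{-n(L-|t|)/2}\quad\mbox{for }|t|\le L .
\]
Using $\ga>1$ and \eqref{eq:harnack} again,
\[
g(0)\le C\int_{-L}^LEW^\ga+Ce^{-nL/2}\sum_\pm(E*W^\ga)(\pm L)\le Ce^{-nL/2}(A^{1+2/n}+A).
\]
The claim follows because $A\le C$.

\medskip
\textbf{Step 3.} We have $A\le Cg(0)$.

By \eqref{eq:harnack}, $u(s)\le Cg(0)^\al e^{b|s|}$. For $t<0$, we split the following integral at $s=1$ and use \eqref{eq:kernel}:
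\[
\int_0^\infty u(s)|k_\theta'(t-s)|\ud s\le Cg(0)^\al\Big(k_\theta(t)+\theta E(t)\int_1^\infty e^{-s}\ud s\Big)\le Cg(0)^\al k_\theta(t).
\]
The same bound holds for $t>0$ with the integral over $s<0$. Hence
\[
X_0(u,F)\le Cg(0)^\al\cQ F(0)=Cg(0)^{p'},
\]
and Lemma \ref{lem:flux} gives $\cH(0)\le Cg(0)^{p'}$. On the other hand, $R$ changes by at least $\frac12$ on each of $[L,L+1]$ and $[-L-1,-L]$. By \eqref{eq:harnack}, the two integral expressions for $\cH(0)$ give $A^{p'}\le C\cH(0)$.

\medskip
Steps 2 and 3 contradict each other when $L$ is large.
\end{proof}

\section{A large dimension limit}

In this section $n$ is large, all constants are independent of $n$, and functions of $t$ are regarded as functions of $z=\sqrt n\,t$. Let
\[
Tw=\int_0^{\pi/2}h_0^{q-2}\,k_\theta*k_\theta*w\ud\mu .
\]
In the variable $z$, the operator $T$ is convolution with an even probability density $\kappa$. Since $k_\theta\ud s/h_0$ and $h_0^q\ud\mu$ are probability measures, Jensen's inequality shows that solutions of \eqref{eq:cyl} satisfy
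\be\label{eq:jensen}
(Tu)^\ga\le g\le T(u^\ga).
\ee
Convolution preserves the class of even densities that are nonincreasing in $|z|$, so all the convolution powers $\kappa^{*j}$ belong to this class.

\begin{lem}\label{lem:kappa}
As $n\to\infty$, we have $n\int z^2\kappa\to4$ and $\int z^4e^{|z|}\kappa\le Cn^{-2}$. Moreover, $\kappa^{*j}(0)\le C\sqrt{n/j}$ for all $j\ge2$.
\end{lem}

\begin{proof}
Let $\zeta\in[-\frac12,\frac12]\cup i\R$ and $\beta=\sqrt{1-\zeta^2}\ge\frac12$. With $y=b\theta$,
\be\label{eq:laplace}
\Gamma_n(\zeta):=\int e^{b\zeta z/\sqrt n}\kappa\ud z=\frac{\int h_0^{q-2}h_\zeta^2\cos^{2b}\theta\ud y}{\int h_0^q\cos^{2b}\theta\ud y}.
\ee
By \eqref{eq:h}, the function $Y=-\pa_y\log h_\zeta\ge0$ solves
\[
\pa_yY=Y^2+2Y\tan\theta-\beta^2,\qquad Y(b\pi/2)=0 .
\]
We have $Y\le\beta$, since otherwise $Y$ would increase up to the endpoint.

We also have $Y+\tan\theta\ge\beta/8$ when $b\ge9$. Suppose that this fails at $y_0$. Then $\tan\theta\le\beta/4$ on $[y_0,y_0+\frac1{4\beta}]$, and $\pa_yY\le-\beta^2/2$ there as long as $Y\le\beta/8$. So $Y$ becomes negative, which is impossible. Consequently,
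\[
h_\zeta^2\cos^{2b}\theta=\exp\Big(-2\int_0^y(Y+\tan\theta)\Big)\le e^{-\beta y/4}.
\]
For fixed $\zeta$, any limit of $Y$ as $n\to\infty$ solves $Y'=Y^2-\beta^2$ with $0\le Y\le\beta$ on $[0,\infty)$, and so equals $\beta$. Hence $h_\zeta\to e^{-\beta y}$. Dominated convergence in \eqref{eq:laplace} gives
\[
\Gamma_n(\zeta)\to(1-\zeta^2)^{-1/2},\qquad0<\Gamma_n(\zeta)\le C(1-\zeta^2)^{-1/2}.
\]

For real $\zeta$, this shows that the variable $bz/\sqrt n$ has bounded exponential moments of order $\frac12$, and that its variance tends to $1$. The first two assertions follow.

Next, $\Gamma_n(i\eta)\le(1+c\eta^2)^{-1/2}$ for all real $\eta$ and some $c>0$. For small $\eta$ this follows from the moment bounds, and for large $\eta$ from the last display. In between it follows from the convergence, which is locally uniform. By Fourier inversion and Bernoulli's inequality,
\[
\kappa^{*j}(0)\le C\sqrt n\int\frac{\mathrm{d}\eta}{1+cj\eta^2/2}\le C\sqrt{n/j}.\qedhere
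\]
\end{proof}

We now write
\be\label{eq:V}
R=e^{-2V/n},\quad\mbox{that is,}\quad K^{n-2}=e^{2V}.
\ee

\begin{prop}\label{prop:limit}
Let $M>0$. There are $n_0$ and $C$, depending only on $M$, such that for $n\ge n_0$ and $0\le V\le M$ every solution $g$ of \eqref{eq:cyl} has the following properties.
\begin{itemize}
\item[(a)] $1\le\sup g\le C$, and $|g(z)-g(z')|\le C(|z-z'|^{2/3}+1/n)$.
\item[(b)] If $g\le e^{-2}$ on an interval $(z_-,z_+)$, possibly unbounded, then
\[
g(z)\le C(e^{z-z_+}+e^{z_--z}).
\]
\end{itemize}
Moreover, any sequence of such pairs $(V_n,g_n)$ with $n\to\infty$ has a subsequence along which $V_n\to V$ weakly-$*$ in $L^\infty$, $g_n\to\phi$ locally uniformly, and
\be\label{eq:log}
-\phi''+V\phi=\phi\log\phi,\qquad0\le\phi\le C\quad\mbox{on }\R .
\ee
\end{prop}

\begin{proof}
(a) Let $\psi$ be the probability density proportional to $e^{-\sqrt{1+(z-z_0)^2}}$. As $(\log\psi)''\ge-1$, Jensen's inequality and Lemma \ref{lem:kappa} give $T\psi\ge e^{-3/n}\psi$. By \eqref{eq:jensen}, the function $w=g^{1/\ga}$ satisfies $w\ge T(Rw^{1+2/n})$. Hence
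\[
\int w\psi\ge e^{-(2M+3)/n}\Big(\int w\psi\Big)^{1+2/n},
\]
and so $\int_{z_0}^{z_0+1}w\le C$ for every $z_0$. For $j=\lfloor n/8\rfloor$, the density $\kappa^{*j}$ is bounded by $C$ and nonincreasing in $|z|$. Therefore $T^jw\le C$.

Let $A=\sup g$. By \eqref{eq:jensen},
\be\label{eq:sub}
g\le T(g^{1+2/n})\le A^{2/n}Tg .
\ee
Thus $A\ge1$, and $g\le A^{2j/n}T^jg\le A^{\frac14+\frac4{n+2}}T^jw$. It follows that $A\le C$.

For bounded $x\ge0$ and $\va\to0$ we have, uniformly,
\be\label{eq:expand}
x^{1+\va}=x+\va x\log x+O(\va^2).
\ee
So \eqref{eq:jensen} gives $|g-Tg|\le C/n$, and hence $|g-T^jg|\le Cj/n$ for every $j$. For $j\ge2$, the Lipschitz constant of $T^jg$ is at most $2A\kappa^{*j}(0)\le C\sqrt{n/j}$. The choice $j=2+\lfloor n|z-z'|^{2/3}\rfloor$ completes the proof of (a).

(b) It suffices to treat bounded intervals. This time let $w=g^{1+2/n}$, and put $\bar w=(\sup w)(e^{z-z_+}+e^{z_--z})$. By Lemma \ref{lem:kappa}, $T\bar w\le e^{3/n}\bar w$. Outside the interval $w\le\bar w$, and inside it $w\le e^{-4/n}Tw$ by \eqref{eq:sub}. So $N=\sup(w/\bar w)$ satisfies $N\le\max(1,e^{-1/n}N)$, that is, $N\le1$. Then $g\le Tw\le2\bar w$.

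Finally, convergent subsequences exist by (a). From \eqref{eq:jensen}, \eqref{eq:expand} and (a) we have, uniformly on $\R$,
\[
g_n=Tu_n+\frac4n\,g_n\log g_n+o(1/n),\qquad u_n=g_n-\frac2n(V_n+\log g_n)g_n+o(1/n).
\]
Thus for $\psi\in C_c^\infty(\R)$,
\[
n\int g_n(\psi-T\psi)=4\int\psi\,g_n\log g_n-2\int(V_n+\log g_n)g_n\,T\psi+o(1).
\]
By Lemma \ref{lem:kappa} and Taylor's formula, $n(T\psi-\psi)\to2\psi''$ in $L^1$. This gives \eqref{eq:log}.
\end{proof}

\begin{prop}\label{prop:upper}
Let $M>\frac12$. For all large $n$ there is a smooth $K$, depending only on $|\xi_n|$, such that $1\le K^{n-2}\le e^{2M}$ and \eqref{eq:problem} has no solution.
\end{prop}

\begin{proof}
Let $\chi_0(z)=\sin z$ for $|z|\le\frac\pi2$, and $\chi_0(z)=\operatorname{sign}z$ otherwise. Then $\chi_0'+\chi_0'''=\delta_{\pi/2}+\delta_{-\pi/2}$. Let $\chi$ be the convolution of $\chi_0$ with an even nonnegative mollifier supported in $(-\va,\va)$, and define
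\[
V(z)=\int_{|z|}^\infty\frac{\chi'+\chi'''}{2\chi}+\frac\va{\cosh(z/8)} .
\]
This function is smooth, even and decreasing in $|z|$. For small $\va$ it satisfies $V(0)\le\frac1{2\cos2\va}+\va\le M$, and
\be\label{eq:multiplier}
-\chi V'-\tfrac12(\chi'+\chi''')>0\quad\mbox{for }z\ne0 .
\ee
Define $K$ by \eqref{eq:V} with the potential $V_n(z)=V(a_nz)$, where $a_n=\frac{16}{\sqrt n}\lfloor\frac{\sqrt n}{16}\rfloor\to1$. Then $a_nz/8$ is an even multiple of $t$, which makes $K$ smooth at the poles. We also have
\be\label{eq:force}
\int|\mathrm{d}R|\le\frac Cn,\qquad\Big|\frac{\mathrm{d}R}{\mathrm{d}z}\Big|\ge\frac{e^{-|z|/8}}{Cn}\quad\mbox{for }|z|\ge1 .
\ee
Suppose that \eqref{eq:problem} is solvable for a sequence $n\to\infty$. Lemma \ref{lem:sym} then gives solutions $g=g_n$ of \eqref{eq:cyl}.

\medskip
\textbf{Step 1.} $g_n\to0$ locally uniformly.

It suffices to show that every solution $\phi$ of \eqref{eq:log} with this $V$ vanishes. Let $H=\phi'^2+\phi^2(\log\phi-\frac12-V)$. The equation gives
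\[
H'=-V'\phi^2,\qquad H=\phi'^2-\phi\phi''-\tfrac12\phi^2=2\phi'^2-\tfrac12(\phi^2)''-\tfrac12\phi^2 .
\]
In particular $H$ has finite limits at $\pm\infty$. Near $+\infty$, either $\phi$ has arbitrarily distant local minima, or it is monotone and convergent. In both cases there are $z_j\to\infty$ with $\phi'(z_j)\to0$ and $\liminf\phi''(z_j)\ge0$. Hence $H(\infty)\le0$, and likewise $H(-\infty)\le0$. Since $\chi'\ge0$,
\[
-\frac12\int(\chi'+\chi''')\phi^2\le\int\chi'H=H(\infty)+H(-\infty)-\int\chi H'\le\int\chi V'\phi^2 .
\]
By \eqref{eq:multiplier}, $\phi\equiv0$.

\medskip
\textbf{Step 2.} The solutions cannot escape to infinity.

Let $I=(z_-,z_+)$ be the largest interval containing $0$ on which $g<e^{-2}$. By Step 1, $z_\pm\to\pm\infty$. By Proposition \ref{prop:limit}(a), at least one endpoint is finite, and $g\ge e^{-3}$ within a fixed distance $\delta>0$ of each finite endpoint.

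Suppose first that $z_-=-\infty$. We use the two integral expressions for $\cH(0)$ in Lemma \ref{lem:flux}, together with \eqref{eq:force} and Proposition \ref{prop:limit}(b). They give
\[
C^{-1}e^{-z_+/8}\le n\cH(0)\le Ce^{-z_+},
\]
which is false for large $n$. The case $z_+=\infty$ is symmetric.

So $d=z_+-z_-$ is finite, and $d\to\infty$. Let $g_0=g(\tau)$ be the minimum of $g$ on $I$. By Proposition \ref{prop:limit}(b), $g_0\le Ce^{-d/2}$. In particular $|\tau-z_\pm|\ge\delta$. We use the first expression for $\cH(\tau)$ if $\tau\ge0$, and the second if $\tau<0$, to get
\be\label{eq:lower}
n\cH(\tau)\ge C^{-1}e^{-d/8}.
\ee

For an upper bound we compare $u$ with the constant $u_0=e^{-2M/n}g_0^\al$, noting that $u\ge u_0$ on $I$. Let $F_0=(u_0h_0(\theta))^\ga$, so that $\cQ F_0=u_0^\ga$. As $F_0$ does not depend on $t$, Young's inequality gives
\[
X_\tau(u,F_0)=\int F_0\,U(\tau,\theta)\ud\mu\le\frac{u_0^q}{q'}+\frac1q\int U(\tau,\theta)^q\ud\mu .
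\]
Next, $X_\tau(1,G)=\cQ G(\tau)$ for every $G\ge0$, and by convexity
\[
(F_0-F)_+\le\ga(u_0h_0)^{\ga-1}\,k_\theta*(u_0-u)_+ .
\]
Since $u\le C$, it follows that
\[
X_\tau(u,F-F_0)\le C\cQ[(F-F_0)_+](\tau)\le C\Big(g_0-u_0^\ga+\ga u_0^{\ga-1}T[(u_0-u)_+](\tau)\Big).
\]
Here $T[(u_0-u)_+](\tau)\le u_0\int_{|z|\ge\delta}\kappa\le Cu_0/n$, and
\[
0\le g_0-u_0^\ga\le\frac Cn\,g_0(1+|\log g_0|).
\]
Also $u_0^q\le u(\tau)g_0$ and $\frac1{q'}-\frac1{p'}\le\frac1{2n}$. Inserting these bounds in Lemma \ref{lem:flux}, we find
\[
n\cH(\tau)\le Cg_0(1+|\log g_0|)\le Cg_0^{1/2}\le Ce^{-d/4}.
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\begin{prop}\label{prop:lower}
Let $0<M<\frac12$. For all large $n$, equation \eqref{eq:problem} has a solution for every continuous $K$ that depends only on $|\xi_n|$ and satisfies $1\le K^{n-2}\le e^{2M}$.
\end{prop}

\begin{proof}
Put $\delta=\frac12(e^{1/2}-e^M)$. For even $g$, let
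\[
D(g)=\sup_{0\le z\le z'}\big(g(z')-g(z)\big).
\]

\textbf{Step 1.} There is a constant $Z$ with the following property. For large $n$ and even $V$ with $0\le V\le M$, every even solution of \eqref{eq:cyl} with $D(g)\le\delta$ satisfies $D(g)<\delta$, and $g\le e^{-2}$ for $|z|\ge Z$.

Take any sequence of such solutions $g_n$ with $n\to\infty$, and let $z_n\ge0$ be the last point at which $g_n=e^{-2}$. It suffices to show that, along a subsequence, $z_n$ is bounded and $D(g_n)\to0$. We may assume that $z_n\to z_\infty\in[0,\infty]$, and that $g_n(\cdot+z_n)$ converges to a solution $\phi$ of \eqref{eq:log} with some potential $0\le V\le M$.

On $[0,\infty)$ we have $\phi\le\phi(0)=e^{-2}$ and $\phi\le Ce^{-z}$, so $\phi$ is convex and nonincreasing there. At any $z$ such that $\phi'\le0$ on $[z,\infty)$,
\[
\phi'(z)^2=2\int_z^\infty(V-\log\phi)\phi|\phi'|\ge\phi(z)^2\big(\tfrac12-\log\phi(z)\big).
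\]
Hence $\phi$ reaches the value $e^{1/2}$ at a finite point $z_*<0$, with $\phi'<0$ on $(z_*,0]$.

If $z_\infty<\infty$, then $\phi'(-z_\infty)=0$ by evenness. So $-z_\infty\le z_*$ in all cases. On $(-z_\infty,z_*]$, the condition $D(g_n)\le\delta$ gives $\phi\ge e^{1/2}-\delta>e^M$, and therefore $\phi''\le-c<0$. As $\phi\ge0$, this forces $z_\infty<\infty$. It also shows that $\phi$ is nonincreasing on $[-z_\infty,\infty)$. By Proposition \ref{prop:limit}(b) the convergence is now uniform on $\R$, so $D(g_n)\to0$.

\medskip
\textbf{Step 2.} A degree argument.

Fix a large $n$. Let $\mathcal Y\subset C(\pa B_1)$ be the space of functions of $|\xi_n|$. For $0\le s\le1$ and positive $f\in\mathcal Y$, put $\Phi_s(f)=\cN(R^sf^\al)$. This is a compact homotopy.

Consider all positive fixed points of the maps $\Phi_s$ whose associated functions $g$ satisfy $D(g)\le\delta$. By Step 1 and Proposition \ref{prop:limit}(b), $g\le Ce^{-|z|}$. So the functions $v=R^sf^\al$ lie below a single function in $L^p$. By Lemma \ref{lem:reg} these fixed points are uniformly bounded, and hence precompact. Their limits are fixed points which are nonzero, because $\sup g\ge1$, and therefore positive. So they all satisfy $c_1<f<c_2$ for some constants $c_1,c_2>0$.

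By Step 1, no $\Phi_s$ has a fixed point on the boundary of the open set
\[
\mathcal O=\{f\in\mathcal Y:\ c_1<f<c_2,\ D(g)<\delta\}.
\]
By the classification \eqref{eq:bubble}, the only positive fixed point of $\Phi_0$ in $\mathcal Y$ is $f=1$, which lies in $\mathcal O$. We have $\Phi_0'(1)=\frac{n+2}n\cP^*\cP$. On spherical harmonics of degree $l$, this operator has the eigenvalue
\be\label{eq:eigen}
\frac{n+2}n\int_0^1r^{2l}\,nr^{n-1}\ud r=\frac{n+2}{n+2l},
\ee
which differs from $1$ when $l$ is even. So the Leray-Schauder degree of $\mathrm{Id}-\Phi_s$ on $\mathcal O$ is $\pm1$ for all $s$, and $\Phi_1$ has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The function constructed for Theorem \ref{thm:B} depends only on $|\xi_n|$, so $\Lambda_n\le\Lambda_n^{ax}<\infty$. Propositions \ref{prop:upper} and \ref{prop:lower} give $(\Lambda_n^{ax})^{n-2}\to e$, and hence $(\Lambda_n^{ax})^n\to e$.

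Now fix any $n\ge3$ and suppose that $\Lambda_n\le2^{1/n}$. Put $\rho=2^{-(n-2)/n^2}$. Then there are even functions $K_i$, for which \eqref{eq:problem} has no solution, such that $\rho-o(1)\le R_i\le1$. By Theorem \ref{thm:A}(ii), $\int R_i<\rho$. So $R_i/\rho\to1$ in $L^1$, and therefore in $L^{2n\ga}$.

On even functions, the map
\[
(R,f)\mapsto f-\cP^*\big(|\cP(Rf^\al)|^\ga\big),\qquad L^{2n\ga}(\pa B_1)\times C(\pa B_1)\to C(\pa B_1),
\]
is of class $C^1$ near $(1,1)$ and vanishes at that point. Its derivative in $f$ there is invertible, by \eqref{eq:eigen} and the Fredholm alternative. The implicit function theorem gives a positive solution of \eqref{eq:system} with $R=R_i/\rho$ for large $i$. A multiple of it solves \eqref{eq:problem} with $K=K_i$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$. Proc. Natl. Acad. Sci. USA 89 (1992), 4816--4819.

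\bibitem{B} G. Bianchi, Non-existence and symmetry of solutions to the scalar curvature equation. Comm. Partial Differential Equations 21 (1996), 229--234.

\bibitem{BE} G. Bianchi and H. Egnell, An ODE approach to the equation $\Delta u+Ku^{\frac{n+2}{n-2}}=0$ in $\R^n$. Math. Z. 210 (1992), 137--166.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals. Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents. Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation. Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{DFS} F. Dalbono, M. Franca and A. Sfecci, Multiplicity of ground states for the scalar curvature equation. Ann. Mat. Pura Appl. 199 (2020), 273--298.

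\bibitem{DJY} X. Du, T. Jin and H. Yang, Existence of solutions to a conformally invariant integral equation involving Poisson-type kernels. arXiv:2303.06449.

\bibitem{ES} J. F. Escobar and R. Schoen, Conformal metrics with prescribed scalar curvature. Invent. Math. 86 (1986), 243--254.

\bibitem{FPR} R. L. Frank, J. W. Peteranderl and L. Read, Sharp quantitative integral inequalities for harmonic extensions. arXiv:2508.09940.

\bibitem{HWY} F. Hang, X. Wang and X. Yan, Sharp integral inequalities for harmonic functions. Comm. Pure Appl. Math. 61 (2008), 54--95.

\bibitem{HWY2} F. Hang, X. Wang and X. Yan, An integral equation in conformal geometry. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1--21.

\bibitem{L} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres. J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{LNW} Y. Y. Li, L. Nguyen and B. Wang, Two-bump axisymmetric solutions of the Nirenberg problem. arXiv:2606.08537.

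\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, I. Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201.

\bibitem{M} J. Moser, On a nonlinear problem in differential geometry. In: Dynamical Systems, Academic Press, New York, 1973, 273--280.

\bibitem{X} J. Xiong, On a conformally invariant integral equation involving Poisson kernel. arXiv:1709.04124.

\end{thebibliography}

\end{document}
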